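# Landweber-Kaczmarz for initial state identification in nonlinear parabolic problems: Global convergence and partial observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the initial state of a nonlinear parabolic system from later measurements. This problem is exponentially ill-posed, and both the tangential cone condition and range invariance can fail. For reaction-diffusion systems with a truncated nonlinearity and final time data, we prove that the unmodified Landweber iteration converges from *every* initial guess and regularizes under the discrepancy principle. For time-discrete data, and for data on an arbitrarily small interior or boundary patch, we prove local convergence of the Landweber-Kaczmarz iteration in the All-at-once and Reduced settings. The Reduced result includes the Navier-Stokes equations at any viscosity. We use no source condition and no smallness of the solution or of the time horizon.

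## 1 Introduction

Our guiding example is the identification of $\theta$ in
$$\dot u=\Delta u-\Phi(u)\ \text{ in }(0,T)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=\theta,\qquad y=\mathcal Cu. \tag{1}$$
Here $\Omega\subset\mathbb R^d$, $d\le3$, is a bounded smooth domain and $u$ takes values in $\mathbb R^m$. Typical observations are

- $\mathcal Cu=u(T)$: the nonlinear backward heat problem;
- $\mathcal Cu=(u(t_1),\dots,u(t_n))$: assimilation of snapshots;
- $\mathcal Cu=u|_{(T_1,T)\times\omega}$ or $\partial_\nu u|_{(T_1,T)\times\Gamma}$: sensors on a small part of the domain or its boundary.

Write such a problem as $F(x)=y$ in Hilbert spaces, and put $Q(x,z)=F(z)-F(x)-F'(x)(z-x)$. The convergence theory of Landweber iteration [7] and of its Kaczmarz variant [14] rests on the tangential cone condition
$$\|Q(x,z)\|\le c_{tc}\|F(z)-F(x)\|. \tag{2}$$
Kaltenbacher [10] and Nguyen [16] developed these methods for evolution systems whose parameter may enter the equation and the initial state. Nguyen verifies (2) for a source problem with full observation and leaves partial and boundary observations for later work.

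Convergence for such observations is a long-standing difficulty. Range invariance, that is, $F'(z)=F'(x)R(x,z)$, has been used to address it for variational and Newton methods [11]. Other replacements for (2) are affine invariant conditions [5], generalized convexity [12] and Hölder stability [4]. For (1), stability is only logarithmic, and Section 5 shows that (2) and range invariance fail already for $\Phi(u)=u^3$. Uniqueness of critical points of the regularized assimilation functional is studied in [3]. The globally convergent methods of [13, 15] replace the least squares functional by a Carleman-weighted one.

We keep the original functional and the original iteration, and prove two results.

- **Global convergence** (Theorem 6.2). For final time data, Landweber iteration converges strongly in $L^2$ for every exact solution and every initial guess. This holds in particular for every compactly supported $\Phi\in C^2$, hence for any smooth reaction term once it is cut off outside the range of the sought state.
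- **Partial observations** (Theorem 6.3, Corollary 6.4). For all the observations above, with $T_1>0$, Landweber-Kaczmarz converges locally. No truncation is needed, and the theory covers the Navier-Stokes equations.

Both follow from the *two-sided cone condition*
$$|(Q(x,z),g)|\le c_{tc}\|F(z)-F(x)\|\,\|g\|+c_{ri}\|z-x\|\,\|F'(x)^\star g\|\qquad\text{for all }g, \tag{3}$$
where $\star$ denotes the Hilbert space adjoint. For $c_{ri}=0$ this is (2), while range invariance gives (3) with $c_{tc}=0$. Parabolic problems satisfy (3) because $(Q,g)$ is quadratic in the difference of two states and linear in the adjoint state. Small data force the former to decay rapidly in time, and this decay, counted twice, outweighs the growth of the latter.

Section 2 sets up the model and the basic estimate. Sections 3 and 4 establish (3) in the two settings, and Section 5 discusses the classical conditions. Convergence is proved in Section 6. Examples and open questions follow in Sections 7 and 8.

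## 2 Mathematical model

Let $A$ be self-adjoint and positive definite in a real Hilbert space $H$. Set $H_s=D(A^s)$, $\|v\|_s=\|A^sv\|$, $H_{-s}=H_s^*$ and $V=H_{1/2}$. Fix
$$\tfrac12\le\gamma<r<1,\qquad \kappa=\tfrac12+r-\gamma>\tfrac12 .$$
We consider
$$\dot u+Au=f(u),\qquad u(0)=\theta\in H_r,\qquad y=\mathcal Cu. \tag{4}$$
The exact state is a mild solution $u^\dagger\in C([0,T];H_r)$ with $u^\dagger(0)=\theta^\dagger$. The letters $c,C$ and the sign $\lesssim$ indicate generic positive constants.

In each setting we work with a set $\mathcal N$ of states that is bounded in $C([0,T];H_r)\cap C^{r-\gamma}([0,T];H_\gamma)$. For $u,\tilde u\in\mathcal N$ put
$$B=f'(u),\qquad \bar B=\int_0^1f'(u+\sigma(\tilde u-u))\,d\sigma .$$

**Assumption 2.1.**

- **(A1)** $f\in C^3(H_\gamma,H)$. The derivative $f'(u)$ extends to bounded operators $V\to H$ and $H\to V^*$, both Lipschitz in $u$ on bounded subsets of $H_\gamma$.
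- **(A2)** For some $T_1\in(0,T]$, $\mathcal C$ is a bounded linear map from $C([T_1,T];H_r)$ into a Hilbert space $\mathcal Y$.
- **(A3)** There is $T_2\in[T_1,T]$ with $T_2<2T_1$ such that the solutions of $\dot v+Av=\bar Bv$ satisfy $\|v(T_2)\|\lesssim\|\mathcal Cv\|$, uniformly in $u,\tilde u\in\mathcal N$.

By (A1), $B$, $B^*$ and $\bar B$ are uniformly Hölder continuous from $[0,T]$ to $\mathcal L(V,H)$, and $\|f''(u)(v,v)\|\lesssim\|v\|_\gamma\|v\|_{1/2}$. The associated evolution families are bounded on $H_\sigma$ for $0\le\sigma\le r$. They map $H$ to $H_r$ with norm $O((t-s)^{-r})$ [8, Chapter 7]. Let $U(t,s)$ be the family of $-A+B$, and define $J\xi=\mathcal CU(\cdot,0)\xi$ on $H_r$.

We use the modulus $\eta(\varrho)=\log(e+1/\varrho)^{-\kappa}$. It satisfies
$$\min\{E,\log(e+E/\varrho)^{-\kappa}\}\lesssim\eta(\varrho)\qquad(E,\varrho>0). \tag{5}$$
This is clear for $\varrho\ge1$. For $\varrho<1$, distinguish $E\le\sqrt\varrho$ from $E>\sqrt\varrho$.

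**Definition 2.2.** An operator $F$ is *admissible at* $x^\dagger$ if, on a ball around $x^\dagger$, it is injective and $C^2$, $F''$ is Lipschitz, and (3) holds with
$$c_{tc}\lesssim\|z-x\|,\qquad c_{ri}\lesssim\min\{\|z-x\|,\ \eta(\|F(z)-F(x)\|)\}.$$

The following form of logarithmic convexity is proved in the Appendix. The weight may be arbitrarily close to linear, however large the first order term is. Write $|v|_L=\|(1+A/L)^\gamma v\|$, so that $\|v\|_s\le L^s|v|_L$ for $0\le s\le\gamma$.

**Lemma 2.3.** *Let $B:[0,t]\to\mathcal L(V,H)$ be Hölder continuous. Let $\psi\in C^2[0,t]$ satisfy $\psi(0)=0$ and $\psi',\psi''>0$. If $\dot v+Av=Bv$ and $v(0)\in H_r$, then for $L\ge1$ and $0\le s\le t$,*
$$e^{L\psi(s)}|v(s)|_L\lesssim L^{-r}\|v(0)\|_r+e^{L\psi(t)}\min\{\|v(t)\|,\ L^r\|v(t)\|_{-r}\}.$$
*The constant depends on $B$ only through its Hölder norm and exponent.*

**Proposition 2.4.** *Let Assumption 2.1 hold. Let $\dot v+Av=\bar Bv$ with $\|v(0)\|_r\le E$ and $\|\mathcal Cv\|\le\varrho$, and put $\ell=\log(e+E/\varrho)$. Then*
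$$\|v(0)\|\lesssim\ell^{-r}E,\qquad \|v\|_{L^2(0,T;H_\gamma)}\lesssim\ell^{-\kappa}E. \tag{6}$$
*If $\dot w+Aw=Bw+R$, $w(0)=0$ and $\|R(s)\|\lesssim\|v(s)\|_\gamma\|v(s)\|_{1/2}$, then*
$$|(\mathcal Cw,g)|\lesssim\ell^{-\kappa}E\,\big(\varrho\|g\|+E\|J^\star g\|_r\big)\qquad(g\in\mathcal Y). \tag{7}$$

*Proof.* Define $L\ge1$ by $L^re^L=\max\{e,E/\varrho\}$. Then $L$ is comparable to $\ell$, and $L^{-r}e^{-L}\le\varrho/E$. Since $T_2<2T_1$, we can fix $T_0<T_1$ and $\varepsilon\in(0,1)$ with
$$a:=\frac{2(1-\varepsilon)}{T_2}-\frac{1+\varepsilon}{T_0}>0.$$
The function $\psi_0(x)=(1-\varepsilon)x+\varepsilon x^2$ satisfies $\psi_0(x)\ge(1-\varepsilon)x$ and $\psi_0(1-x)\ge1-(1+\varepsilon)x$.

*The state.* By (A3) and forward stability, $\|v(T_2)\|\lesssim\min\{\varrho,E\}\lesssim L^{-r}e^{-L}E$. Lemma 2.3 with the weight $\psi_0(s/T_2)$ gives
$$|v(s)|_L\lesssim L^{-r}Ee^{-(1-\varepsilon)Ls/T_2},\qquad s\le T_2. \tag{8}$$
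Consequently,
$$\|v(s)\|_\gamma\lesssim\|v(T_0)\|_\gamma\lesssim Ee^{-(1+\varepsilon)L/2},\qquad s\ge T_0. \tag{9}$$
These two bounds imply (6).

*The adjoint state.* For $s<T_1$ define $p(s)\in H$ by $(\xi,p(s))=(\mathcal CU(\cdot,s)\xi,g)$. Then $-\dot p+Ap=B^*p$ and $\|p(0)\|_{-r}=\|J^\star g\|_r$. By smoothing, $\|p(T_0)\|_r\lesssim\|g\|$. Apply Lemma 2.3 to $\sigma\mapsto p(T_0-\sigma)$ with the weight $\psi_0(\sigma/T_0)$:
$$\|p(s)\|\lesssim L^re^{(1+\varepsilon)Ls/T_0}\Big(\frac\varrho E\|g\|+\|J^\star g\|_r\Big),\qquad s\le T_0.$$

*The pairing.* Duhamel's formula gives
$$|(\mathcal Cw,g)|\le\int_0^{T_0}\|R\|\|p\|\,ds+C\|g\|\sup_{s\ge T_0}\|R(s)\|.$$
By (8), the integral is at most a constant times
$$L^{\gamma+1/2-r}E\big(\varrho\|g\|+E\|J^\star g\|_r\big)\int_0^\infty e^{-aLs}ds,$$
which has the size claimed in (7). By (9), the supremum is $\lesssim E^2e^{-(1+\varepsilon)L}\lesssim L^{-\kappa}E\varrho$. ∎

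Letting $\varrho\to0$ in (6) shows that $\mathcal Cv=0$ implies $v=0$.

## 3 All-at-once setting

Here the unknown is the whole state, and $\theta=u(0)$. We set
$$\mathcal W=L^2(0,T;H_{r-1/2}),\qquad \mathcal U=H^1(0,T;H_{r-1/2})\cap L^2(0,T;H_{r+1/2}),$$
$$\mathbb F:\mathcal U\to\mathcal W\times\mathcal Y,\qquad \mathbb F(u)=(\dot u+Au-f(u),\ \mathcal Cu).$$
The equation to solve is $\mathbb F(u)=(0,y)$. We take for $\mathcal N$ a small ball around $u^\dagger$ in $\mathcal U$. It has the required bounds by the trace theorem and interpolation. We also assume

- **(A4)** $f\in C^3(H_r,H_{r-1/2})$, and $\|f''(u)(v,v)\|_{r-1/2}\lesssim\|v\|_\gamma\|v\|_r$ for $u$ in bounded subsets of $H_r$.

**Proposition 3.1.** *Under (A1)–(A4), $\mathbb F$ is admissible at $u^\dagger$.*

*Proof.* By (A4), $\mathbb F$ is $C^3$. The energy estimate shows that $w\mapsto(\dot w+Aw-Bw,w(0))$ is an isomorphism $\mathcal U\to\mathcal W\times H_r$, uniformly on $\mathcal N$. The same holds for $\bar B$.

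Let $v=\tilde u-u$, $E=\|v\|_{\mathcal U}$ and $\varrho=\|\mathbb F(\tilde u)-\mathbb F(u)\|$. Split $v=v_1+v_2$, where $\dot v_1+Av_1=\bar Bv_1$ and $v_1(0)=v(0)$. Then
$$\|v_1\|_{\mathcal U}\lesssim E,\qquad \|v_2\|_{\mathcal U}+\|\mathcal Cv_1\|\lesssim\varrho .$$
Thus Proposition 2.4 applies to $v_1$. In particular, $\mathbb F$ is injective.

We have $Q(u,\tilde u)=-(R_1+R_2,0)$, where
$$R_1=\int_0^1(1-\sigma)f''(u+\sigma v)(v_1,v_1)\,d\sigma$$
and $R_2$ is the same expression with arguments $(v_2,v+v_1)$. By (A4) and (6), $\|R_1\|_{\mathcal W}\lesssim\ell^{-\kappa}E^2$ and $\|R_2\|_{\mathcal W}\lesssim E\varrho$.

Given $(\pi,g)\in\mathcal W\times\mathcal Y$, let $\zeta=\mathbb F'(u)^\star(\pi,g)$, so that
$$(\zeta,w)_{\mathcal U}=(\dot w+Aw-Bw,\pi)_{\mathcal W}+(\mathcal Cw,g).$$
Testing with $w=U(\cdot,0)\xi$ gives $\|J^\star g\|_r\lesssim\|\zeta\|$. Testing with the solution of $\dot w+Aw=Bw+R_1$, $w(0)=0$, and using (7) gives
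$$|(R_1,\pi)_{\mathcal W}|\lesssim\ell^{-\kappa}E\big(\varrho\|g\|+E\|\zeta\|\big).$$
Hence (3) holds with $c_{tc}\lesssim E$ and $c_{ri}\lesssim\ell^{-\kappa}E$. Now apply (5). ∎

## 4 Reduced setting

### 4.1 General observations

By the implicit function theorem, the solution map $S:\theta\mapsto u$ of (4) is $C^3$ from a small ball around $\theta^\dagger$ in $H_r$ to $C([0,T];H_r)$. Let $\mathcal N$ be the image of this ball. Its Hölder bound follows from Duhamel's formula. Put $F=\mathcal CS$.

**Proposition 4.1.** *Under (A1)–(A3), $F$ is admissible at $\theta^\dagger$.*

*Proof.* Let $u=S(\theta)$, $\tilde u=S(\tilde\theta)$ and $v=\tilde u-u$. Then $\dot v+Av=\bar Bv$ and $F'(\theta)=J$. Moreover $Q(\theta,\tilde\theta)=\mathcal Cw$, with $w$ as in Proposition 2.4 for $R=f(\tilde u)-f(u)-f'(u)v$. The claim follows from (5)–(7). ∎

### 4.2 Final time observation

For (1) with $F(\theta)=u(T)$ we obtain estimates on the entire space. In this subsection $F$ acts from $H=L^2(\Omega)^m$ to itself, $A=-\Delta$, and $\eta$ is defined with $\kappa=5/8$. Our only assumption is
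$$\Phi\in C^2(\mathbb R^m,\mathbb R^m),\qquad \sup_a\big(|\Phi'(a)|+|\Phi''(a)|+|\Phi(a)-\Phi'(a)a|\big)<\infty. \tag{10}$$

**Proposition 4.2.** *Under (10), $F$ is injective, and $F$ and $F'$ are globally Lipschitz. For all $\theta,\tilde\theta,g\in H$, with $E=\|\tilde\theta-\theta\|$ and $\varrho=\|F(\tilde\theta)-F(\theta)\|$,*
$$|(F(\tilde\theta)-F(\theta),g)|\le\tfrac14\varrho\|g\|+CE\|F'(\theta)^\star g\|, \tag{11}$$
$$|(Q(\theta,\tilde\theta),g)|\le C(1+\|\tilde\theta\|)\,\eta(\varrho)\big(\varrho\|g\|+E\|F'(\theta)^\star g\|\big). \tag{12}$$

*Proof.* Solutions of $\dot v+Av=B(t)v$ with $\|B(t)\|_{H\to H}\le b$ obey
$$\|v(s)\|_{L^4}\lesssim\sigma^{-3/8}\|v(s-\sigma)\|,\qquad \|v(s)\|\lesssim\|v(0)\|^{1-s/T}\|v(T)\|^{s/T}. \tag{13}$$
The first bound is parabolic smoothing for $d\le3$. The second is classical logarithmic convexity [1]. Indeed, $N=(Av,v)/\|v\|^2$ satisfies $\dot N\le b^2/2$, so that
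$$\log\|v(s)\|-\int_0^s\frac{(Bv,v)}{\|v\|^2}+\frac{b^2s^2}4$$
is convex.

Since $\Phi'$ is bounded, (13) holds uniformly for $v=\tilde u-u$ and for solutions of the linearized equation. After time reversal it also holds for $p(s)=U(T,s)^*g$, where $p(0)=F'(\theta)^\star g$. The second bound gives injectivity, and the energy estimate shows that $F$ is Lipschitz. Duhamel's formula, $\|vw\|\le\|v\|_{L^4}\|w\|_{L^4}$ and $\int_0^Ts^{-3/4}ds<\infty$ show that $F$ is differentiable with Lipschitz derivative.

We have
$$(Q,g)=\int_0^T(R,p)\,ds,\qquad R=\Phi(u)-\Phi(\tilde u)+\Phi'(u)v .$$
Put $\alpha=E\|p(0)\|$ and $\beta=\varrho\|g\|$. From $\|R\|\lesssim\|v\|$ and (13), for every $\varepsilon\in(0,1)$,
$$|(Q,g)|\lesssim\int_0^1\alpha^{1-x}\beta^x\,dx\le(\alpha/\varepsilon+\beta)\int_0^1\varepsilon^{1-x}dx\le\frac{\alpha/\varepsilon+\beta}{|\log\varepsilon|}.$$
Choosing $\varepsilon$ small proves (11).

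For (12), let $\lambda=T^{-1}\log(e+E/\varrho)$. Since $\varrho\lesssim E$, the numbers $e^{-\lambda T}$ and $\varrho/E$ are comparable. So (13) gives
$$\|v(s)\|\lesssim Ee^{-\lambda s},\qquad \|p(s)\|\lesssim e^{\lambda s}(\alpha+\beta)/E.$$
It remains to bound $I/E$, where $I=\int_0^Te^{\lambda s}\|R(s)\|\,ds$. There are two estimates for $R$:
$$\|R(s)\|\lesssim\|v(s)\|_{L^4}^2\lesssim(s^{-3/4}+\lambda^{3/4})E^2e^{-2\lambda s},\qquad \|R(s)\|\lesssim1+\|\tilde\theta\|.$$
The first uses $\sigma=\min\{s,1/\lambda\}$ in (13). The second follows from (10) and
$$R=(\Phi(u)-\Phi'(u)u)+\Phi'(u)\tilde u-\Phi(\tilde u).$$
The first estimate alone gives $I\lesssim E^2$. Next, define $s_0$ by $e^{\lambda s_0}=1+E\lambda^{3/8}$. Using the second estimate before $s_0$ and the first after $s_0$, we get
$$I\lesssim(1+\|\tilde\theta\|)\frac{e^{\lambda s_0}-1}{\lambda}+E^2\lambda^{-1/4}e^{-\lambda s_0}\lesssim(1+\|\tilde\theta\|)E\lambda^{-5/8}.$$
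Now (5) yields (12). ∎

## 5 Discussion

The classical conditions do not apply, even in one dimension.

**Proposition 5.1.** *Consider (1) with $\Omega=(0,\pi)$, $\Phi(u)=u^3$ and $\theta^\dagger=0$, in the setting of Section 4.1.*

1. *For every observation satisfying (A2) and (A3), condition (2) with $c_{tc}<1$ fails in every neighborhood of $0$.*
2. *For $\mathcal Cu=u(T)$, there is no factorization $F'(\theta)=F'(0)R(\theta)$ with $R(\theta)$ uniformly bounded near $0$.*

*Proof.* The map $S$ is odd and analytic, and
$$S(\theta)(t)=e^{-tA}\theta-\int_0^te^{-(t-s)A}(e^{-sA}\theta)^3ds+O(\|\theta\|_r^5). \tag{14}$$

1. Take $\theta=N^{-7}(\sin Nx+\sin(2N+1)x)$ with $N$ large. The coefficient of $\sin x$ in $(\alpha\sin Nx+\beta\sin(2N+1)x)^3$ is $-\frac34\alpha^2\beta$. At $t=T_2$, the integral in (14) therefore has a first Fourier coefficient of exact order $N^{-23}$, while the remainder is $O(N^{-25})$. By (A3), $\|F(\theta)\|\gtrsim N^{-23}$. But $\|F'(0)\theta\|\lesssim e^{-N^2T_1}$, which contradicts (2).

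2. Such a factorization would bound the $j$-th Fourier coefficient of $F(\theta)$ by $Ce^{-j^2T}\|\theta\|_r$. For $\theta=e^{-2N^2T}\sin Nx$ and $j=3N$, this bound is $O(N^2e^{-11N^2T})$. In (14), the integral contributes a term of exact order $N^{-2}e^{-9N^2T}$, and the remainder is $O(N^{10}e^{-10N^2T})$. ∎

## 6 The algorithm and its convergence

### 6.1 Landweber-Kaczmarz

Let $F=(F_0,\dots,F_{n-1})$ correspond to any orthogonal splitting of the image space, for instance the splitting into time segments used in [16]. Let $F(x^\dagger)=y$ and $\|y^\delta-y\|\le\delta$. One cycle leads from $x_k=x^0$ to $x_{k+1}=x^n$ by
$$g_j=F_j(x^j)-y_j^\delta,\qquad x^{j+1}=x^j-\mu F_j'(x^j)^\star g_j,\qquad j=0,\dots,n-1.$$
Landweber iteration is the case $n=1$. For the $k$-th cycle write $g=g^{(k)}=(g_j)_j$ and
$$G_k=\|g^{(k)}\|,\quad D_k=x_{k+1}-x_k,\quad q_k=\|D_k\|,\quad e_k=x_k-x^\dagger,\quad E_k=\|e_k\|.$$
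Fix $\tau>2$ and stop at the first $k=k_*$ with $G_k\le\tau\delta$. We say that the iteration *regularizes* if

- for exact data, $x_k\to x^\dagger$ in norm;
- as $\delta\to0$, we have $k_*=O(\delta^{-2})$ and $x_{k_*}\to x^\dagger$ in norm.

We always have $\mu\|F'\|^2\le1$ and $F'$ Lipschitz. In the proofs we multiply $F$, $y^\delta$ and $\delta$ by $\sqrt\mu$, so that $\mu=1$. The definitions give
$$\|x^j-x_k\|+\|F(x_k)-y^\delta\|\lesssim G_k,\qquad \|D_k+F'(x_k)^\star g\|\lesssim G_k^2. \tag{15}$$
For $k<k_*$ we also have $\|F(x_k)-y\|\lesssim G_k$. Expand $\|x^{j+1}-x^\dagger\|^2$, insert
$$F_j'(x^j)(x^j-x^\dagger)=g_j+y_j^\delta-y_j+Q_j(x^j,x^\dagger),$$
and sum over $j$. For $k<k_*$ this gives
$$E_{k+1}^2\le E_k^2-(1-2/\tau)G_k^2-2\sum_j(Q_j(x^j,x^\dagger),g_j). \tag{16}$$

### 6.2 Convergence analysis

Under (3) we no longer obtain monotone errors. We compensate by showing that long steps force the residual down, as in Łojasiewicz's length estimates for gradient flows. Put
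$$a_k=q_k^2/G_k^2\lesssim1,\qquad s_k=\sum_{i<k}a_i,\qquad \eta_k=\eta(\|F(x_k)-y\|).$$

**Lemma 6.1.** *Let $l\le k_*$ be finite, and suppose that for $k<l$,*
$$\|F(x_k)-y\|\le Ce^{-cs_k},\qquad E_{k+1}^2\le E_k^2-cG_k^2+C\eta_kE_kq_k. \tag{17}$$
*Then, for $k\le l$ and with $C_*$ independent of $k$ and $l$,*
$$E_l^2+\sum_{k\le i<l}G_i^2\le C_*E_k^2,\qquad \sum_{i<l}\eta_iq_i\le C_*E_0. \tag{18}$$
*Suppose now that (17) holds for all $k<k_*$, uniformly for small $\delta\ge0$. Suppose also that, on a ball containing $x^\dagger$ and the iterates, $F$ is injective and satisfies (3) with $c_{tc}\lesssim1$ and $c_{ri}\lesssim\eta(\|F(z)-F(x)\|)$. Then the iteration regularizes.*

*Proof.* We have $\eta_k\lesssim(1+s_k)^{-\kappa}$. Since $2\kappa>1$ and $a_k$ is bounded, comparison with an integral gives $\sum\eta_k^2a_k\lesssim1$. By Young's inequality,
$$E_{k+1}^2\le(1+C\eta_k^2a_k)E_k^2-\tfrac c2G_k^2 .$$
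Iterating proves the first bound in (18). The second follows by Cauchy-Schwarz from $\eta_iq_i=(\eta_i\sqrt{a_i})G_i$. In particular, $k_*=O(\delta^{-2})$.

*Exact data.* If $k_*<\infty$, then $x_{k_*}=x^\dagger$ and the iteration is stationary from there on. Otherwise $G_k\to0$, and $E_k$ converges by (17) and (18).

As in [7], we compare with iterates of minimal residual. There are infinitely many $l$ such that $\|F(x_l)-y\|\le\|F(x_i)-y\|$ for all $i\le l$. For such $l$ and $i<l$, write
$$F'(x_i)e_l=F(x_l)-y-Q(x_i,x_l)+Q(x_i,x^\dagger).$$
Since $\|F(x_l)-F(x_i)\|\le2\|F(x_i)-y\|$, (3) and (15) give $|(D_i,e_l)|\lesssim G_i^2+\eta_iq_i$. Hence
$$\|x_k-x_l\|^2\le|E_k^2-E_l^2|+C\sum_{i\ge k}(G_i^2+\eta_iq_i).$$
The right side tends to zero as $k\to\infty$, uniformly over these $l\ge k$. So $(x_k)$ is a Cauchy sequence. Its limit solves $F(x)=y$ and therefore equals $x^\dagger$.

*Noisy data.* For fixed $k$, the noisy iterate tends to the exact one as $\delta\to0$. Along a sequence of noise levels with $k_*\to\infty$, use $E_{k_*}^2\le C_*E_k^2$, and let first $\delta\to0$ and then $k\to\infty$. Along a sequence with constant $k_*$, the exact iterate of that index has zero residual and equals $x^\dagger$. Every sequence has a subsequence of one of these two kinds. ∎

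**Theorem 6.2 (Global convergence).** *Assume (10), and let $F(\theta)=u(T)$ on $L^2(\Omega)^m$. Let $M_0$ and $M_1$ be Lipschitz constants of $F$ and $F'$. Let $\theta^\dagger,\theta_0\in L^2(\Omega)^m$ be arbitrary, and choose $\mu>0$ with*
$$\mu\big(M_0^2+M_1(\|F(\theta_0)-y\|+1)\big)\le1 .$$
*Then the Landweber iteration started at $\theta_0$ regularizes. The reconstructed states satisfy*
$$\|u_{k_*}(t)-u^\dagger(t)\|_{L^2}=o(\delta^{t/T}),\qquad 0\le t<T.$$

*Proof.* Let $\delta\le1$. After scaling, Taylor's formula and induction give
$$G_{k+1}^2\le G_k^2-(2-M_0^2-M_1G_k)q_k^2\le(1-a_k)G_k^2.$$
This proves the first part of (17).

For $k<k_*$ we have $(F(\theta_k)-y,g)\ge G_k^2/2$ and $\|F(\theta_k)-y\|\le3G_k/2$. Thus (11) yields $G_k^2\lesssim E_kq_k$. Now (12) with $\tilde\theta=\theta^\dagger$ gives
$$|(Q(\theta_k,\theta^\dagger),g)|\lesssim\eta_k(G_k^2+E_kq_k)\lesssim\eta_kE_kq_k,$$
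with a constant independent of $\theta_k$. By (16), the second part of (17) follows.

The iterates are therefore bounded by (18). Proposition 4.2 supplies the remaining hypotheses of Lemma 6.1. Finally, (13) bounds the state error by $CE_{k_*}^{1-t/T}\delta^{t/T}$. ∎

For $n>1$ the residual need not decrease. We show instead that the net displacement over a cycle does. Condition (3) is needed only for $F$ as a whole, not for its components.

**Theorem 6.3 (Local convergence).** *Let $F$ be admissible at $x^\dagger$, with $\mu\|F'\|^2\le1$ near $x^\dagger$. For every $n\ge1$ and every $x_0$ close enough to $x^\dagger$, the Landweber-Kaczmarz iteration regularizes.*

*Proof.* Consider a cycle $k<k_*$ with $E_k\le\varepsilon$ and $\delta\le\varepsilon$, and drop the index $k$. All constants below are independent of the small number $\varepsilon$. Since $\|x^{j+1}-x^\dagger\|\le2\|x^j-x^\dagger\|+\delta$, this cycle and the next stay within $C\varepsilon$ of $x^\dagger$.

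*Step 1: the error.* The derivative of $Q(\cdot,x^\dagger)$ at $z$ is $-F''(z)(\cdot,x^\dagger-z)$. Hence $\|Q(x^j,x^\dagger)-Q(x,x^\dagger)\|\lesssim\varepsilon G$. For small $\varepsilon$, (3), (15) and (16) give
$$E_{k+1}^2\le E^2-cG^2+C\eta_kEq.$$
This is the second part of (17). Since $E_{k+1}^2\ge E^2-2Eq$, it also shows that
$$G^2\lesssim\varepsilon q. \tag{19}$$

*Step 2: two consecutive cycles.* Let $z^j$ be the inner iterates of the next cycle, which starts at $z=x+D$. Put
$$h^j=z^j-x^j,\qquad b_j=F_j(z^j)-F_j(x^j),\qquad \beta^2=\sum_j\|b_j\|^2 .$$
Then $h^0=D$, $h^n=D_{k+1}$, and
$$h^{j+1}-h^j=-F_j'(z^j)^\star b_j-\big(F_j'(z^j)-F_j'(x^j)\big)^\star g_j. \tag{20}$$
Since $\|b_j\|\le\|h^j\|$, we obtain
$$\|h^j\|\lesssim q,\qquad \|h^{j+1}-h^j\|\le\|b_j\|+CGq,\qquad \|h^j-D\|\lesssim\beta+Gq .$$
Recall that $q\lesssim G$ and that $F''$ is Lipschitz. Taylor's formula gives
$$F_j'(z^j)h^j=b_j+O(q^2),\qquad \|F'(x)D\|+\|F(z)-F(x)\|\lesssim\beta+Gq,$$
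$$\big(F_j'(z^j)-F_j'(x^j)\big)h^j=2Q_j(x,z)+O(q\beta+Gq^2).$$
Expand $\|h^{j+1}\|^2$ using (20) and sum over $j$:
$$q_{k+1}^2\le q^2-\beta^2+C(Gq\beta+G^2q^2)-4(Q(x,z),g).$$
By admissibility and (15),
$$|(Q(x,z),g)|\lesssim qG(\beta+Gq)+q^2(q+G^2).$$
Young's inequality and (19) now yield
$$q_{k+1}^2\le q^2-\tfrac12\beta^2+Cq^3.$$

On the other hand, (15) gives
$$q^2\le|(g,F'(x)D)|+CG^2q\lesssim G\beta+G^2q.$$
By (19) the last term can be absorbed, so $\beta\gtrsim q^2/G$. Again by (19), $q^3\lesssim\varepsilon q^4/G^2$. For small $\varepsilon$ we conclude that
$$q_{k+1}^2\le(1-ca_k)q_k^2 . \tag{21}$$

*Step 3: induction.* Suppose $E_k\le\varepsilon$ for all $k<l$, where $l\le k_*$. Then (19) and (21) give the first part of (17), and Lemma 6.1 gives $E_l^2\le C_*E_0^2$. If $C_*E_0^2\le\varepsilon^2$, the induction continues up to $k_*$. The second part of Lemma 6.1 completes the proof. ∎

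**Corollary 6.4.** *Under (A1)–(A3), the Reduced Landweber-Kaczmarz iteration regularizes locally in $H_r$. Under (A1)–(A4), the All-at-once iteration regularizes locally in $\mathcal U$. In both cases,*
$$\|u_{k_*}(0)-\theta^\dagger\|_H=O(|\log\delta|^{-r}).$$

*Proof.* Combine Theorem 6.3 with Proposition 4.1 or 3.1. By (15), the final residual is $O(\delta)$. The rate then follows from (6), applied to $v$ or to $v_1$, respectively. ∎

Single eigenfunctions of the heat equation show that the exponents $t/T$ and $r$ cannot be improved in general.

## 7 Examples

### 7.1 Reaction-diffusion systems

Consider (1) with any smooth $\Phi$ such that $\Phi(0)=0$. Take $H=L^2(\Omega)^m$, $A=-\Delta$ and $3/4<\gamma<r<1$. Then $H_r=H^{2r}\cap H_0^1$ and $H_\gamma\subset L^\infty$.

The derivative of $f=-\Phi$ is multiplication by a bounded matrix, which gives (A1). Substitution by $\Phi$ is smooth on the algebra $H_0^1\cap L^\infty$. For $u$ bounded in $H_r$ we have $\|\Phi''(u)(v,v)\|_{H^1}\lesssim\|v\|_\gamma^2$. This gives (A4).

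For snapshots at $0<t_1<\dots<t_n$ measured in $L^2$, (A2) and (A3) hold with $T_1=T_2=t_1$.

Now let $0<T_1<T_2<T$, and let $\omega\subset\Omega$ and $\Gamma\subset\partial\Omega$ be nonempty and open. We use the observability inequalities of Fursikov and Imanuvilov [6]. Dirichlet solutions of $\dot v-\Delta v=P(t,x)v$ satisfy
$$\|v(T_2)\|_{L^2}\le C\|v\|_{L^2((T_1,T)\times\omega)},\qquad \|v(T_2)\|_{L^2}\le C\|\partial_\nu v\|_{L^2((T_1,T)\times\Gamma)},$$
where $C$ depends on $P$ only through $\|P\|_\infty$. For matrix potentials, one applies their Carleman estimate to each component and absorbs the coupling. Choosing $T_2<2T_1$ gives (A3). Condition (A2) holds because $2r>3/2$.

So Corollary 6.4 applies, in both settings, to every observation listed in the Introduction.

If a bound $|u^\dagger|\le M$ is known, multiply $\Phi$ by a smooth compactly supported function equal to one on $\{|a|\le M\}$. This changes neither $u^\dagger$ nor the data, and (10) holds. By Theorem 6.2, Landweber iteration for the truncated model recovers $\theta^\dagger$ from $u^\dagger(T)$ from any starting point.

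### 7.2 Navier-Stokes equations

Let $d\in\{2,3\}$, let $H$ be the solenoidal $L^2$ space with projection $\mathbb P$, and let $A$ be the no-slip Stokes operator with any positive viscosity. Put $f(u)=\mathbb P(f_0-u\cdot\nabla u)$ with smooth $f_0$, and take $3/4<\gamma<r<1$. For $d=3$, existence of $u^\dagger$ on $[0,T]$ is an assumption.

Since $H_\gamma\subset L^\infty\cap W^{1,3}$, Hölder's inequality and integration by parts give
$$|(f'(u)v,p)|\lesssim\|u\|_\gamma\min\{\|v\|_V\|p\|,\ \|v\|\|p\|_V\}.$$
As $f$ is quadratic, (A1) follows. Hence the Reduced iteration regularizes locally for any finite set of velocity snapshots at positive times.

For $d=3$ we can also observe the velocity in $L^2(T_1,T;H^1(\omega))$, without pressure data. The states in $\mathcal N$ are uniformly smooth for $t\ge T_1$, and their difference solves
$$\dot v+Av+\mathbb P(\tilde u\cdot\nabla v+v\cdot\nabla u)=0.$$
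For this equation, the Carleman estimate [2, Theorem 2], restated in [9, Lemma 1], gives
$$\|v\|_{L^2(I\times\Omega)}\lesssim\|v\|_{L^2(T_1,T;H^1(\omega))}$$
for compact intervals $I\subset(T_1,T)$. The forward energy estimate then yields (A3), so Corollary 6.4 applies.

## 8 Conclusion and outlook

The two-sided cone condition gives convergence of the Landweber and Landweber-Kaczmarz iterations for severely ill-posed parabolic problems where the classical conditions fail. The convergence is global for final time data under (10), and local for partial observations.

Several cases remain open.

- Our observation window starts at a positive time, which may be arbitrarily small. Earlier data must be discarded.
- We test the discrepancy once per cycle. The loping rule of [16], which skips individual steps, is not covered by the proof of (21).
- We do not treat the time-independent source of [16] with boundary data.
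- We do not know whether global convergence extends to the Navier-Stokes equations.

## Appendix: Proof of Lemma 2.3

*Step 1: a three point inequality.* This is an inhomogeneous version of Hadamard's three lines argument. Let $Z$ and $Z_0$ be bounded operators, with $Z_0$ self-adjoint and $\|Z-Z_0\|\le b$, where $b>0$. Suppose $\dot z+Zz=k$ on $[s_-,s_+]\ni s_0$, with $|s_\pm-s_0|\le h$. We claim that
$$\|z(s_0)\|\le2e^{2bh}\Big(\|z(s_-)\|+\|z(s_+)\|+\int_{s_-}^{s_+}\|k\|\Big). \tag{22}$$

Put $a=b/h$ and consider the entire function $\chi(\lambda)=(4\pi a)^{-1/2}\int_{-\infty}^\lambda e^{-x^2/4a}dx$. For $\sigma>0$,
$$e^{-\sigma\lambda}\chi(\lambda)=\frac1{2\pi}\int_{\mathbb R}e^{iy\lambda}\,\frac{e^{a(\sigma+iy)^2}}{\sigma+iy}\,dy.$$
For real $\lambda$, the left side lies in $[0,e^{a\sigma^2}]$ by the Gaussian tail bound. On the complexified space, $\|e^{iyZ}-e^{iyZ_0}\|\le b|y|e^{b|y|}$. Therefore, for $0\le\sigma\le h$,
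$$\|e^{-\sigma Z}\chi(Z)\|\le e^{a\sigma^2}\Big(1+\frac b{2\pi}\int_{\mathbb R} e^{b|y|-ay^2}dy\Big)\le2e^{2bh}.$$
Since $1-\chi(\lambda)=\chi(-\lambda)$, the same bound holds for $e^{\sigma Z}(1-\chi(Z))$. Represent $\chi(Z)z(s_0)$ by Duhamel's formula forward from $s_-$, and $(1-\chi(Z))z(s_0)$ backward from $s_+$. This proves (22).

*Step 2: a maximum argument.* For bounded $L$ the lemma is forward stability, so let $L$ be large. Choose $c_0,c_1>0$ with $\psi',\psi''\ge c_0$ and $\psi'\le c_1$. Let
$$M=\max_{[0,t]}e^{L\psi(s)}|v(s)|_L,\qquad N=|v(0)|_L+e^{L\psi(t)}\|v(t)\|,$$
and let the maximum be attained at $s_0$. We show that $M\lesssim N$.

For $K\ge1$ to be fixed, set $h=KL^{-1/2}$ and $I=[s_-,s_+]=[s_0-h,s_0+h]\cap[0,t]$. Put
$$\nu=L\psi'(s_0),\qquad w(s)=e^{L\psi(s_0)+\nu(s-s_0)}v(s).$$
Then $\dot w+(A-\nu)w=Bw$. Convexity of $\psi$ gives $|w|_L\le M$ on $I$, hence $\|Bw\|\lesssim L^{1/2}M$. It also gives
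$$|w(s_-)|_L,\ \|w(s_+)\|\le N+e^{-c_0K^2/2}M. \tag{23}$$

Let $\Pi$ be the spectral projection of $A$ for $[0,2c_1L]$. On its complement $A-\nu\ge A/2$, so
$$|e^{-\sigma(A-\nu)}\Pi^\perp\xi|_L\lesssim(L\sigma)^{-\gamma}e^{-c_1L\sigma/2}\|\xi\|.$$
Duhamel's formula yields
$$|\Pi^\perp w(s)|_L\le e^{-c_1L(s-s_-)}|w(s_-)|_L+CL^{-1/2}M. \tag{24}$$
In particular, $\int_I\|B\Pi^\perp w\|\lesssim KL^{-1/2}M$.

The part $z=\Pi w$ solves $\dot z+Zz=k$ on $\Pi H$, where
$$Z=(A-\nu)\Pi-\Pi B(s_0)\Pi,\qquad k=\Pi(B-B(s_0))z+\Pi B\Pi^\perp w.$$
With $Z_0=(A-\nu)\Pi$ we may take $b=CL^{1/2}$, so that $bh=CK$. If $\alpha$ is the Hölder exponent of $B$, then
$$\int_I\|k\|\lesssim K(h^\alpha+L^{-1/2})M.$$
Since $|z|_L\lesssim\|z\|$, the estimates (22)–(24) combine to
$$M=|w(s_0)|_L\le Ce^{CK}\Big(N+\big(e^{-c_0K^2/2}+Kh^\alpha+KL^{-1/2}\big)M\Big).$$
Choose first $K$ and then $L$ large. The terms with $M$ on the right are absorbed, and $M\lesssim N$.

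*Step 3: the endpoint norms.* Let $\Lambda\ge1$ and $s=\Lambda/L$. The spectral theorem gives
$$|(1-e^{-sA})v(0)|_L\le2\Lambda L^{-r}\|v(0)\|_r.$$
Duhamel's formula gives $|v(s)-e^{-sA}v(0)|_L\lesssim\Lambda L^{-1/2}M$. Also $|v(s)|_L\le e^{-c_0\Lambda}M$. Therefore
$$|v(0)|_L\le2\Lambda L^{-r}\|v(0)\|_r+(e^{-c_0\Lambda}+C\Lambda L^{-1/2})M.$$
At the other endpoint, splitting the spectrum at $\Lambda L$ gives
$$e^{L\psi(t)}\|v(t)\|\le e^{L\psi(t)}(\Lambda L)^r\|v(t)\|_{-r}+\Lambda^{-\gamma}M.$$
Insert the first of these inequalities, or both, into $M\lesssim N$. Taking first $\Lambda$ and then $L$ large proves the two bounds of the lemma. ∎
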